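# Sharp consensus thresholds for the Deffuant model in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Deffuant model, neighbouring agents repeatedly compromise, but only if their opinions differ by at most $\theta$. On $\mathbb Z$, the critical value of $\theta$ is known for every bounded initial law. We obtain sharp thresholds in every dimension $d\ge2$ for two families of laws.

Suppose that the initial opinions are uniform on $[0,1]^k$, or have the $\mathrm{Beta}(k,k)$ law, where $k$ is large. We prove that on $\mathbb Z^d$, and on every supercritical percolation cluster, all opinions converge almost surely to the mean whenever $\theta$ is at least the radius of the law. On clusters with $p<1$, this condition is also necessary. For strongly polarized laws on $\mathbb Z^d$, we prove that the critical value is the width of the gap between the two camps. All of these thresholds agree with the one-dimensional ones.

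## 1. Introduction

We study the following process on an infinite graph. Every vertex holds an opinion, and neighbours meet at random times. At a meeting they move their opinions towards each other, unless they disagree by more than $\theta$. The basic question is how large $\theta$ must be for everybody to agree in the long run.

To be precise, fix $d\ge2$, $p\in(p_c,1]$ and $\mu\in(0,\frac12]$. Let $G$ be the infinite cluster of bond percolation on $\mathbb Z^d$ with parameter $p$, so that $G=\mathbb Z^d$ when $p=1$. The initial opinions $x_0(v)$ are independent copies of a bounded, non-constant random vector $X$ in a Euclidean space. Each edge has an independent Poisson clock of rate one. An edge $uv$ of $G$ is *blocked* if $|x(u)-x(v)|>\theta$. When an unblocked edge $uv$ rings, the opinions at its ends become
$$(1-\mu)x(u)+\mu x(v)\qquad\text{and}\qquad \mu x(u)+(1-\mu)x(v).$$
Let $m=\mathbb EX$, and let the *radius* $R$ be the essential supremum of $|X-m|$. We say that *strong consensus* holds if, almost surely, $x_t(v)\to m$ for every vertex $v$ of $G$.

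Our first theorem concerns laws with few extremists.

**Theorem 1.1.** *There is $k_0=k_0(d,p,\mu)$ with the following property. Let $k\ge k_0$, and suppose that either*

1. *$X$ is uniform on $[0,1]^k$, or*
2. *$\mathbb P(|X-m|>tR)\le(1-t^2)^k$ for all $t\in[0,1]$.*

*Then strong consensus holds for every $\theta\ge R$. If $p<1$, then it holds if and only if $\theta\ge R$.*

In the first case $R=\sqrt k/2$. The second case gives a transition exactly at $\frac12$.

**Corollary 1.2.** *Let $X$ have the $\mathrm{Beta}(\alpha,\alpha)$ law, where $\alpha\ge k_0+\frac12$. Then strong consensus holds for all $\theta\ge\frac12$. If $p<1$, it fails for all $\theta<\frac12$.*

*Proof.* The density of $2X-1$ is proportional to $(1-u^2)^{\alpha-1}$. The substitution $1-u^2=(1-t^2)(1-w^2)$ satisfies $du\le\sqrt{1-t^2}\,dw$, and so $\mathbb P(|2X-1|>t)\le(1-t^2)^{\alpha-1/2}$. ∎

Our second theorem covers the opposite situation, in which nearly everybody is an extremist. Let $X$ be real, and let $[a,b]$ be the convex hull of its support. The *gap* $h$ is the length of the largest open interval that contains $m$ and avoids the support, with $h=0$ if $m$ lies in the support. Put $I=(b-\theta,a+\theta)$. An opinion in $I$ can never be blocked.

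**Theorem 1.3.** *For every $\delta>0$ there is $c=c(d,\mu,\delta)>0$ such that strong consensus holds on $\mathbb Z^d$ whenever*
$$\theta>h,\qquad \theta\ge(1+\delta)R,\qquad\text{and}\qquad \mathbb E\operatorname{dist}(X,I)\le cR .$$

**Corollary 1.4.** *For every $\lambda>0$ there is $c=c(d,\mu,\lambda)>0$ such that the following holds on $\mathbb Z^d$. Let $[a,b]=[0,1]$, $m\in[\lambda,1-\lambda]$ and $\theta\ge1-c$. If $\theta>h$, then strong consensus holds. If $\theta<h$, then almost surely some edges are blocked forever. In particular, the critical value equals $h$ whenever $h>1-c$.*

*Proof.* We have $\frac12\le R\le1-\lambda$ and $\operatorname{dist}(X,I)\le c$. So for small $c$, Theorem 1.3 applies with $\delta=\lambda/2$. If $\theta<h$, then opinions on opposite sides of the gap never interact. ∎

The model is due to Deffuant, Neau, Amblard and Weisbuch [4]. For $X$ uniform on $[0,1]$, simulations of Fortunato [6] suggest that the threshold is $\frac12$ regardless of the graph. Lanchier [14] proved this on $\mathbb Z$, and Häggström [10] gave another proof using his *sharing a drink* procedure. Häggström and Hirscher [11] showed that the critical value on $\mathbb Z$ is $\max\{R,h\}$ for every bounded real law (see also Shang [18]). Hirscher [13] treated vector opinions on $\mathbb Z$, where the critical value for the cube is $R$.

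Much less is known when $d\ge2$. For laws on $[0,1]$, Häggström and Hirscher [11] proved that neighbouring opinions approach each other when $\theta>\frac12+\mathbb E|X-\frac12|$. Lanchier and Li [15] obtained a related bound for finite graphs. This condition misses the threshold in Corollary 1.2, and for laws close to a fair coin it requires $\theta$ close to $1$, however small the gap. The necessity in Theorem 1.1 follows from an argument in [11, Section 4], so our contribution there is the matching sufficient condition. As far as we know, no non-trivial sharp threshold was previously known for $d\ge2$.

The one-dimensional proofs use deterministic bounds on how much of an opinion can be carried to a given vertex. With this application in mind, Gollin et al. [8] proved the optimal bound for a single source on an arbitrary graph. However, on $\mathbb Z^d$ with $d\ge 2$, a suitable order of meetings can bring a vertex arbitrarily close to an extreme opinion [12]. We therefore use the randomness of the clocks, through the energy method of [10, 11]. For the process without blocking, convergence on infinite graphs was proved in $L^2$ by Gantert and Vilkas [7] and almost surely by Elboim, Peres and Peretz [5].

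Our results do not settle the uniform law on $[0,1]$, and we do not prove that $\theta\ge R$ is necessary on the full lattice. We also make no attempt to compute $k_0$ or $c$.

We give two arguments. The first shows that the variance of an opinion decays polynomially, by a differential inequality in the spirit of Nash [17]. An opinion close to the mean is blocked only by a near-extreme one. These are so rare that the variance drops substantially before they matter, and this lets us repeat the argument with a stricter notion of "near-extreme". The second argument follows a rare patch of moderate opinions and shows that it invades its polarized surroundings. It adapts the level-set estimates of De Giorgi [3] and Moser [16].

Section 2 collects basic estimates, and Section 3 turns decay of the variance into almost sure convergence. Theorems 1.1 and 1.3 are proved in Sections 4 and 5. Section 6 contains open questions.

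## 2. Basic estimates

We translate and rescale so that $m=0$ and $R=1$. Until the proof of Theorem 1.1, we use only that $\mathbb EX=0$ and $|X|\le1$. Set $x_t(v)=0$ for $v\notin G$. Probabilities include the randomness of $G$, so the field $x_t$ is stationary and ergodic.

Let $\Lambda_\ell=[-\ell,\ell]^d\cap\mathbb Z^d$, and let $\langle f\rangle_\ell$ be the average of $f$ over $\Lambda_\ell$. For $e=uv$, write $\nabla_ef=f(u)-f(v)$. Let $\Delta_e(t)=|\nabla_ex_t|$ if $e$ is an unblocked edge of $G$, and $\Delta_e(t)=0$ otherwise. With $e_1,\dots,e_d$ the unit vectors, define
$$V(t)=\mathbb E|x_t(0)|^2,\qquad D(t)=\sum_{i=1}^d\mathbb E\,\Delta_{0e_i}(t)^2 .$$
Unless stated otherwise, the constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d,p,\mu$. In particular, they do not depend on the dimension of the opinion space.

We often use the compensation formula. The expected sum, over the rings of an edge, of a function of the configuration just before the ring equals the time integral of the expectation of that function.

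**Lemma 2.1.** *We have $\mathbb Ex_t(0)=0$, and $\mathbb E[\mathbf 1_{0\in G}\,\varphi(x_t(0))]$ is non-increasing for every convex $\varphi$. Moreover, $V$ is continuously differentiable and $V'=-2\mu(1-\mu)D\le-\mu D$. In particular, $\int_T^\infty D\lesssim V(T)$.*

*Proof.* A ring of $e=uv$ preserves $x(u)+x(v)$ and does not increase $\varphi(x(u))+\varphi(x(v))$. It lowers $|x(u)|^2+|x(v)|^2$ by $2\mu(1-\mu)\Delta_e^2$. Now use stationarity and the compensation formula. The function $D$ is continuous because opinions jump at bounded rates. ∎

**Lemma 2.2.** *Let $f(v)=\mathbf 1_{v\in G}\,\varphi(x_T(v))$, where $\varphi$ takes values in a Euclidean unit ball. For all $\ell\ge1$,*
$$\mathbb E\,|\langle f\rangle_\ell-\mathbb Ef(0)|^2\lesssim\big((1+T)/\ell\big)^d .$$

*Proof.* The value $f(v)$ agrees with a function of the data in $v+\Lambda_j$, except on two events. The first is that the edges of some path of length $j$ from $v$ ring in reverse order during $[0,T]$. It has probability at most $(2dT)^j/j!$. The second is that $v$ lies in a finite cluster reaching distance $j$. It has probability at most $Ce^{-cj}$ by [9, Theorems 8.18 and 8.21]. So covariances decay exponentially beyond distance $C(1+T)$, and the claim follows by summing them. ∎

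Say that a box $\Gamma=v+\Lambda_\ell$ is *$K$-good* if it contains at least $\ell^d/K$ vertices of $G$, and every function $f$ satisfies
$$\sum_{u\in G\cap\Gamma}|f(u)-\bar f|^2\le K\ell^2\sum_{e\in E(G),\ e\subseteq v+\Lambda_{K\ell}}|\nabla_ef|^2 ,$$
where $\bar f$ is the mean of $f$ over $G\cap\Gamma$.

**Lemma 2.3** (Barlow [2]; Antal and Pisztora [1]). *There is $C_0\geq 1$ such that, for $\ell\ge1$, the box $\Lambda_\ell$ is $C_0$-good with probability at least $1-C\exp(-\ell^c)$.*

For $p=1$, this is the classical Poincaré inequality. For $p<1$, it combines the following results, each valid outside an event of probability $C\exp(-\ell^c)$.

- By [1], $G$ meets $\Lambda_{\ell/2}$, and the vertices of $G\cap\Lambda_\ell$ are at graph distance at most $C\ell$ from each other.
- By [2, Theorem 2.18 and Lemma 2.19], each graph ball with centre in $\Lambda_\ell$ and radius $r\in[\ell/2,C\ell]$ has at least $cr^d$ vertices. It also satisfies the Poincaré inequality with constant $Cr^2$, using the edges of the concentric ball of radius $Cr$.

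The next lemma controls blocked edges. For $\theta\ge1$ and $s\in(0,\frac12]$, put
$$\beta(s)=\mathbb P(|X|>\theta-2s).$$

**Lemma 2.4.** *Let $\theta\ge1$ and $s\in(0,\frac12]$. Let $F$ be $L$-Lipschitz, take values in a unit ball, and be constant on $\{|y|\ge s\}$. Then every edge $e$ satisfies*
$$\mathbb E\big[\mathbf 1_{e\in E(G)}|\nabla_eF(x_t)|^2\big]\lesssim L^2D(t)+\beta(s).$$

*Proof.* If $e$ is unblocked, then $|\nabla_eF(x_t)|\le L\Delta_e$. If $e$ is blocked and $\nabla_eF(x_t)\neq0$, then one end has $|x_t|<s$, so the other has $|x_t|>\theta-s$. Lemma 2.1 with $\varphi(y)=(|y|-\theta+2s)_+$ gives $\mathbb P(|x_t(0)|>\theta-s)\le\mathbb E\varphi(X)/s\le2\beta(s)$. ∎

## 3. From variance to almost sure convergence

The following proposition needs only an arbitrarily slow polynomial rate. The proof compares the opinion at the origin with its averages over boxes of all dyadic sizes.

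**Proposition 3.1.** *Let $\theta\ge1$ and $\alpha\in(0,1]$. Suppose that $V(t)=O(t^{-\alpha})$ as $t\to\infty$ and $\beta(s)=O(s^{8/\alpha})$ as $s\to0$. Then strong consensus holds.*

*Proof.* Let $\mathcal G_K$ be the event that $0\in G$ and all boxes $\Lambda_{2^j}$ are $K$-good. By Lemma 2.3, Borel–Cantelli and the connectivity of $G$, these events exhaust $\{0\in G\}$ up to a null set. Fix $K$. In this proof, constants may depend on $K$, and $\mathbb E'$ denotes expectation restricted to $\mathcal G_K$.

Let $T$ be large, and put $s=T^{-\alpha/4}$ and
$$\widetilde D=D/s^2+\beta(s),\qquad \Omega=V(T)/s^2+T\beta(s)=O(T^{-\alpha/2}).$$
Then $\int_T^{2T}\widetilde D\lesssim\Omega$.

Take a smooth $F_0:[0,\infty)\to[0,1]$ with $F_0(0)=0$ and $F_0=1$ on $[1,\infty)$, and let $F(y)=F_0(|y|^2/s^2)$. Then $F(y)\lesssim|y|^2/s^2$, and the first and second derivatives of $F$ are $O(1/s)$ and $O(1/s^2)$. Let $\Gamma_0=\{0\}$ and $\Gamma_j=\Lambda_{2^j}$ for $j\ge1$. Let $a_j(t)\in[0,1]$ be the mean of $F(x_t)$ over $G\cap\Gamma_j$. Note that $\mathbb E'a_j(T)\lesssim V(T)/s^2$.

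A ring of an edge with exactly one end in $\Gamma_j$ changes $a_j$ by $O(2^{-jd}\Delta_e/s)$. By Taylor's theorem, a ring of an edge inside $\Gamma_j$ changes $a_j$ by $O(2^{-jd}\Delta_e^2/s^2)$.

Put $u_j=a_j-a_{j+1}$. The Poincaré inequality in $\Gamma_{j+1}$ and Lemma 2.4 give $\mathbb E'u_j(t)^2\lesssim4^j\widetilde D(t)$. A ring changes $u_j^2$ by $O(2^{-jd}\Delta_e^2/s^2)$, with an additional $O(2^{-jd}|u_j|\Delta_e/s)$ for the $O(2^{j(d-1)})$ edges leaving $\Gamma_j$ or $\Gamma_{j+1}$. Summing all these changes and using Cauchy–Schwarz, we get
$$\mathbb E'\sup_{[T,2T]}u_j^2\lesssim\frac{V(T)}{s^2}+\int_T^{2T}\Big(\frac D{s^2}+2^{-j}\frac{\sqrt D}s\cdot2^j\sqrt{\widetilde D}\Big)\lesssim\Omega .$$
Choose $J$ with $\sqrt T\le2^J<2\sqrt T$. In the same way,
$$\mathbb E'\sup_{[T,2T]}a_J\lesssim\frac{V(T)}{s^2}+\int_T^{2T}\Big(\frac D{s^2}+2^{-J}\frac{\sqrt D}s\Big)\lesssim\Omega+\sqrt\Omega .$$
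Since $F(x_t(0))=u_0+\dots+u_{J-1}+a_J$, it follows that
$$\mathbb P\Big(\mathcal G_K,\ \sup_{t\in[T,2T]}|x_t(0)|\ge s\Big)\lesssim J\sqrt\Omega=O(T^{-\alpha/4}\log T).$$
This is summable over $T=2^i$, so $x_t(0)\to0$ almost surely on $\mathcal G_K$. Let $K\to\infty$ and use stationarity. ∎

## 4. The variance approach

Throughout this section, $\theta\ge1$. We first bound the variance in terms of the current dissipation and the earlier transport. It is essential that the constant does not depend on $s$.

**Lemma 4.1.** *There is $c_0\in(0,1)$ such that the following holds. Let $s\in(0,\frac12]$ and $\varepsilon=c_0s^{d+2}$, and suppose that $V(T)\le\varepsilon$. Then for all $t\ge T$ and $\ell\ge1$,*
$$V(t)\lesssim\ell^2\big(D(t)+\beta(s)\big)+\frac1\ell\Big(1+T+\frac1\varepsilon+\int_T^t\sqrt{VD}\Big).$$

*Proof.* We may assume that $\ell\ge1+T$ and $s\ell\ge1$, since otherwise the right-hand side is at least $1$. Let $M_t=\langle x_t\rangle_\ell$, $N_t=\langle|x_t|^2\rangle_\ell$ and $Z=\int_T^t\sqrt{VD}$. Then $\mathbb E|M_t|^2\le\mathbb EN_t=V(t)$.

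A ring inside $\Lambda_\ell$ preserves $M$ and does not increase $N$. Consider one of the $O(\ell^{d-1})$ edges $e$ leaving $\Lambda_\ell$, with inner end $u$. Its ring increases $|M|^2$ by at most $(2|M|\Delta_e+\Delta_e^2)/|\Lambda_\ell|$, and increases $N$ by at most $(2|x(u)|\Delta_e+\Delta_e^2)/|\Lambda_\ell|$. Since $D\lesssim V$, Cauchy–Schwarz yields
$$\mathbb E|M_t|^2\le\mathbb E|M_T|^2+CZ/\ell,\qquad \mathbb E(N_t-N_T)_+\lesssim Z/\ell .$$
As $d\ge2$, Lemma 2.2 bounds both $\mathbb E|M_T|^2$ and $\mathbb E(N_T-\varepsilon)_+$ by $C(1+T)/\ell$. Also, $N_t\mathbf 1_{N_t>2\varepsilon}\le2(N_t-\varepsilon)_+$. Hence
$$\mathbb E|M_t|^2+\mathbb E[N_t\mathbf 1_{N_t>2\varepsilon}]\lesssim(1+T+Z)/\ell. \tag{4.1}$$

Let $r=s\ell$. Cover $\Lambda_\ell$ by $O(s^{-d})$ translates of $\Lambda_r$ contained in $\Lambda_\ell$, whose $C_0$-fold enlargements have bounded overlap. By Lemma 2.3, these boxes and $\Lambda_\ell$ are all $C_0$-good, except with probability $O(s^{-d}/r)=O(1/(\varepsilon\ell))$.

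Suppose that they are all good and that $N_t\le2\varepsilon$. At most $8\varepsilon|\Lambda_\ell|/s^2\le8\cdot3^dc_0r^d$ vertices of $\Lambda_\ell$ have $|x_t|>s/2$. Take $c_0=1/(16\cdot3^dC_0)$. Then in each small box, at least half of the vertices of $G$ have $|x_t|\le s/2$.

Let $w=\rho(|x_t|/s)$, where $\rho$ equals $1$ on $[0,\frac12]$, vanishes on $[1,\infty)$, and is linear in between. Write
$$\mathcal E(f)=\ell^{-d}\sum_{e\in E(G),\ e\subseteq\Lambda_{(C_0+1)\ell}}|\nabla_ef|^2.$$
In each small box, $w=1$ on half of the vertices of $G$. So over those vertices of $G$ that lie in the box, $\sum(1-w)^2\le6\sum(w-\bar w)^2$. The Poincaré inequality in the small boxes now gives
$$\langle\mathbf 1_G(1-w)^2\rangle_\ell\lesssim r^2\mathcal E(w)=\ell^2\mathcal E(sw).$$
Next, $|x_t-wx_t|\le1-w$, and the mean of $x_t$ over $G\cap\Lambda_\ell$ is $O(|M_t|)$. Applying the Poincaré inequality to $wx_t$ in $\Lambda_\ell$, we obtain
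$$N_t\lesssim|M_t|^2+\ell^2\mathcal E(sw)+\ell^2\mathcal E(wx_t).$$
Both $sw$ and $wx_t$ are $3$-Lipschitz functions of $x_t$ that vanish when $|x_t|\ge s$. Take expectations and use Lemma 2.4 and (4.1). ∎

**Lemma 4.2.** *There are $\gamma\in(0,\frac14]$ and $c_1>0$ such that the following holds. Under the hypotheses of Lemma 4.1, put*
$$T'=\Big(\frac{1+T+1/\varepsilon}{\varepsilon}\Big)^2,\qquad B(t)=2\varepsilon\,(T'/t)^\gamma .$$
*If $t_1\ge T'$ and $t_1\beta(s)\le c_1B(t_1)$, then $V(t)\le B(t)$ for all $t\in[T',t_1]$.*

*Proof.* We have $V\le\varepsilon<B$ on $[T,T']$. Suppose that $t\in(T',t_1]$ is the first time at which $V(t)=B(t)$. Then $V'(t)\ge B'(t)=-\gamma B(t)/t$.

Let $J_i=[2^{-i-1}t,2^{-i}t]\cap[T,t]$. By Cauchy–Schwarz and Lemma 2.1,
$$\int_{J_i}\sqrt{VD}\lesssim(2^{-i}t)^{1/2}B(2^{-i-1}t)\lesssim2^{-i/4}\sqrt t\,B(t).$$
Moreover, $1+T+1/\varepsilon=\varepsilon\sqrt{T'}\le\sqrt t\,B(t)$. So Lemma 4.1 with $\ell=L\sqrt t$ gives
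$$B(t)\le C_1\Big(L^2t\big(D(t)+\beta(s)\big)+B(t)/L\Big),$$
where $C_1\ge1$ does not depend on $\gamma\le\frac14$.

Take $L=4C_1$ and $c_1=1/(4C_1L^2)$. Since $t/B(t)$ is increasing, $t\beta(s)\le c_1B(t)$. Therefore $D(t)\ge2c_1B(t)/t$, and so $V'(t)\le-2\mu c_1B(t)/t$. This is a contradiction if $\gamma<2\mu c_1$. ∎

We now iterate Lemma 4.2 with decreasing values of $s$.

**Proposition 4.3.** *There is $\varepsilon_0>0$ such that for every $T\ge0$ there is $k_1$ with the following property. Suppose that $V(T)\le\varepsilon_0$ and that, for some $k\ge k_1$,*
$$\mathbb P(|X|>1-s)\le(6s)^k\qquad\text{for all }s\in(0,1]. \tag{4.2}$$
*Then strong consensus holds.*

*Proof.* Write $s(\varepsilon)=(\varepsilon/c_0)^{1/(d+2)}$. Choose $\varepsilon_0\le\min\{c_1,\frac19\}$ so that $12s(\varepsilon)\le\varepsilon^{1/(2d+4)}$ for all $\varepsilon\le\varepsilon_0$. For such $\varepsilon$, we have $\beta(s(\varepsilon))\le\varepsilon^{k/(2d+4)}$.

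Choose $q\ge2+2/\gamma$ with $\varepsilon_0^{-q}\ge T$, and put $k_1=(2d+4)(5q+2)$. Let $\varepsilon_j=\varepsilon_0^{4^j}$ and $T_j=\varepsilon_j^{-q}$. We claim that $V(T_j)\le\varepsilon_j$ for all $j$.

This holds for $j=0$. Suppose that it holds for $j$, and consider Lemma 4.2 with $\varepsilon=\varepsilon_j$ and starting time $T_j$. Then
$$1\le T'\le9\varepsilon^{-2q-2}\le\varepsilon^{-2q-3}\le\varepsilon^{-4q}=T_{j+1},$$
and hence
$$\varepsilon^{q+1}\le B(T_{j+1})\le2\varepsilon^{1+\gamma(2q-3)}\le\varepsilon^4 .$$
By the choice of $k_1$, we have $T_{j+1}\beta(s(\varepsilon))\le\varepsilon^{q+2}\le c_1B(T_{j+1})$. So the lemma applies with $t_1=T_{j+1}$, and gives $V(T_{j+1})\le\varepsilon_{j+1}$. This proves the claim.

For $t\in[T_j,T_{j+1}]$, we get $V(t)\le\varepsilon_j\le t^{-1/(4q)}$. Since $k\ge32q$, Proposition 3.1 applies with $\alpha=1/(4q)$. ∎

*Proof of Theorem 1.1.* Let $\theta\ge1$. We check the hypotheses of Proposition 4.3, with $T$ independent of $k$ and $\theta$.

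In case 2, we have $\mathbb P(|X|>1-s)\le(2s)^k$ and $V(0)\le\int_0^12t(1-t^2)^k\,dt=1/(k+1)$. So we may take $T=0$.

In case 1, after normalizing, $X=k^{-1/2}(U_1,\dots,U_k)$, where the $U_i$ are independent and uniform on $[-1,1]$. If $|X|>1-s$, then $\sum_i(1-|U_i|)\le\sum_i(1-U_i^2)<2sk$. This has probability at most $(2sk)^k/k!\le(6s)^k$, which proves (4.2).

Let $\tilde x_t$ be the process with the same data and no blocking. Its coordinates evolve separately, so $\mathbb E|\tilde x_t(0)|^2$ does not depend on $k$. This quantity tends to $0$. Indeed, apply Lemma 4.2 with $\theta=2$, $s=\frac12$ and $T=0$ to a small multiple of one coordinate, and use linearity. Fix $T$ with $\mathbb E|\tilde x_T(0)|^2\le\varepsilon_0/2$.

Condition on $G$ and the clocks. Only finitely many rings influence the origin by time $T$. Just before each of them, $\nabla_e\tilde x=\sum_u\xi_ux_0(u)$, where $\xi$ is the difference of two probability vectors, so $\sum_u\xi_u^2\le2$. Thus $|\nabla_e\tilde x|^2$ is an average of $k$ independent variables in $[0,4]$, each with mean at most $\frac23$. It exceeds $1$ with probability $O(1/k)$. By dominated convergence, $\mathbb P(x_T(0)\ne\tilde x_T(0))\to0$ as $k\to\infty$, uniformly in $\theta\ge1$. So $V(T)\le\varepsilon_0$ for large $k$.

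Finally, let $p<1$ and $\theta<1$, and suppose that strong consensus holds. We follow [11, Section 4]. Choose $\eta>0$ with $\mathbb P(|X|>\theta+\eta)>0$. With positive probability, $0\in G$ and all edges at $e_1$ are closed. So for some $T$, with positive probability, this happens and $|x_t(0)|\le\eta$ for all $t\ge T$.

On this event, open the edge $0e_1$, let its clock be silent until time $T$, and give $e_1$ an initial opinion of norm greater than $\theta+\eta$. The resulting event also has positive probability. On it, the edge $0e_1$ is blocked whenever it rings. So $e_1\in G$ never changes its opinion, a contradiction. ∎

## 5. The nucleation approach

Throughout this section, $G=\mathbb Z^d$, opinions are real, and $\theta\ge1+\delta$, where we may assume that $\delta\le1$. Call an opinion *moderate* if its absolute value is at most $\delta/2$. We first show that it suffices for moderate opinions to survive.

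**Lemma 5.1.** *If $\liminf_{t\to\infty}\mathbb P(|x_t(0)|\le\delta/2)>0$, then strong consensus holds.*

*Proof.* Let $g\ge0$ be smooth, supported in $(-\delta,\delta)$, and equal to $1$ on $[-\delta/2,\delta/2]$. Constants in this proof may depend on $g$. There is $\kappa>0$ with $\mathbb Eg(x_T(0))\ge\kappa$ for all large $T$.

Put $Y(t)=\int_0^t\sqrt D$. Hardy's inequality gives $\int_0^\infty(Y(t)/t)^2\,dt\le4\int_0^\infty D<\infty$. So there is a sequence of times $t\to\infty$ along which $tD(t)+Y(t)^2/t\to0$. We work along this sequence, with $\ell=\sqrt t$.

Summing over rings as in Section 3, we get, for fixed $T$,
$$\mathbb E|\langle x_t\rangle_\ell-\langle x_0\rangle_\ell|\lesssim\frac{Y(t)}\ell,\qquad \mathbb E|\langle g(x_t)\rangle_\ell-\langle g(x_T)\rangle_\ell|\lesssim\frac{Y(t)}\ell+\int_T^\infty D .$$
By Lemma 2.2, and since $T$ is arbitrary, $\langle x_t\rangle_\ell\to0$ in probability and $\mathbb P(\langle g(x_t)\rangle_\ell\ge\kappa/2)\to1$.

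The functions $g(x_t)$ and $x_tg(x_t)$ vanish at both ends of every blocked edge. By the Poincaré inequality, their variances over $\Lambda_\ell$ have expectation $O(\ell^2D(t))\to0$. Writing $g$ for $g(x_t)$, we have
$$\langle g\rangle_\ell\,x_t-\langle x_tg\rangle_\ell=x_t\big(\langle g\rangle_\ell-g\big)+\big(x_tg-\langle x_tg\rangle_\ell\big).$$
So the variance of $x_t$ over $\Lambda_\ell$ also tends to $0$ in probability. Hence $V(t)\to0$.

Since $\beta(s)=0$ for $s\le\delta/2$, Lemma 4.2 now gives $V(t)=O(t^{-\gamma})$. Apply Proposition 3.1. ∎

To follow a single patch of moderate opinions, we need a local energy inequality of Caccioppoli type. Put
$$\psi(v)=e^{-|v|_1/\ell},\qquad \|f\|_\ell^2=\ell^{-d}\sum_v\psi(v)^2f(v)^2 .$$
Then $\langle f^2\rangle_\ell\lesssim\|f\|_\ell^2\lesssim\sup_{\ell'\ge\ell}\langle f^2\rangle_{\ell'}$. If $|f|\le1$ and $H\ge1$, then also
$$\|f\|_\ell^2\lesssim H^d\langle|f|\rangle_{H\ell}+e^{-H}. \tag{5.1}$$

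**Lemma 5.2.** *Let $\varphi:[-1,1]\to[0,\infty)$ be convex and Lipschitz, and let $\ell\ge1$. Start from any configuration in $[-1,1]^{\mathbb Z^d}$. With probability at least $1-C_\varphi/\ell$, for all $0\le t'\le t\le\ell^2$,*
$$\|\varphi(x_t)\|_\ell^2+\int_{t'}^t\ell^{-d}\sum_{\substack{e\subseteq\Lambda_{3\ell}\\ e\text{ unblocked}}}\big(\nabla_e\varphi(x)\big)^2\lesssim\|\varphi(x_{t'})\|_\ell^2+\ell^{-1/2}.$$
*The implicit constant does not depend on $\varphi$. Moreover,*
$$\mathbb E\int_0^{\ell^2}\sum_{e\subseteq\Lambda_{3\ell}}\Delta_e^2\lesssim\ell^d. \tag{5.2}$$

*Proof.* Write $\varphi_u=\varphi(x(u))$ and $\psi_u=\psi(u)$. By convexity, a ring of an unblocked edge $uv$ increases $\sum\psi^2\varphi^2$ by at most
$$\mu(\psi_u^2-\psi_v^2)(\varphi_v^2-\varphi_u^2)-\mu(1-\mu)(\psi_u^2+\psi_v^2)(\varphi_u-\varphi_v)^2 .$$
Since $|\psi_u-\psi_v|\le2\min\{\psi_u,\psi_v\}/\ell$, Young's inequality bounds this by
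$$-\tfrac\mu4(\psi_u^2+\psi_v^2)(\varphi_u-\varphi_v)^2+C\ell^{-2}(\psi_u^2\varphi_u^2+\psi_v^2\varphi_v^2). \tag{5.3}$$
Taking $\varphi(y)=1+y$ and expectations, we get $\mathbb E\int_0^{\ell^2}\sum_{uv}(\psi_u^2+\psi_v^2)\Delta_{uv}^2\lesssim\ell^d$. This gives (5.2), because $\psi\gtrsim1$ on $\Lambda_{3\ell}$.

For general $\varphi$, the jumps of $\|\varphi(x_t)\|_\ell^2$ have size at most $C_\varphi\ell^{-d}(\psi_u^2+\psi_v^2)\Delta_{uv}$. So its martingale part has variance at most $C_\varphi\ell^{-d}$ at time $\ell^2$. By Doob's inequality, this martingale stays within $\ell^{-1/2}$ of zero, except with probability $C_\varphi\ell^{1-d}\le C_\varphi/\ell$. The drift is bounded by (5.3), and Gronwall's inequality completes the proof. ∎

Let $z(y)=\max\{b-y,\,y-a\}-\theta$. This function is convex and $1$-Lipschitz, and $z_+=\operatorname{dist}(\cdot,I)\le1$ on $[a,b]$. Moderate opinions have $z\le-\delta/2$, while both ends of a blocked edge have $z>0$. Let $A_rf(v)$ be the average of $f$ over $v+\Lambda_r$.

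**Proposition 5.3.** *There are $\varepsilon,\sigma,\eta>0$, depending only on $d,\mu,\delta$, such that the following holds for every $n\ge1$ and all sufficiently large $\ell_0$. Start from $\xi\in[a,b]^{\mathbb Z^d}$ satisfying*
$$\|\xi\|_{\ell_0}^2\le\varepsilon,\qquad\text{and}\qquad \|z_+(\xi)\|_\ell\le\sigma,\quad\langle|A_n\xi|\rangle_\ell\le\eta\quad\text{for all }\ell\ge\ell_0. \tag{5.4}$$
*Then there is a function $\ell(t)$, independent of $\xi$, such that with probability at least $\frac12$, at all times $t\ge\ell_0^2$, at least half of the opinions in $\Lambda_{\ell(t)}$ are moderate.*

*Proof.* We choose constants in the order $\varepsilon,H,K,N,\ell_0$, with $\varepsilon$ small and the others large. Implicit constants in $\lesssim$ do not depend on these choices. Put $\eta=(\log K)^{-1/2}$ and $\sigma=2^{-N}\delta$.

**Claim.** *Let $\ell\ge\ell_0$. Outside an event of probability $C'/\ell$, where $C'$ does not depend on $\ell$, the following holds. If $\|x_{t'}\|_\ell^2\le\varepsilon$ for some $t'\le(\ell/K)^2$, then*

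1. *at least half of the opinions in $\Lambda_\ell$ are moderate throughout $[(\ell/K)^2,\ell^2]$, and*
2. *$\|x_\tau\|_{K\ell}^2\le\varepsilon$ for some $\tau\le\ell^2$.*

The proposition follows by applying the claim successively with $\ell=K^i\ell_0$ for $i\ge0$, since the exceptional probabilities sum to $O(C'/\ell_0)$.

For part 1, Lemma 5.2 with $\varphi(y)=|y|$ gives $\langle x_t^2\rangle_\ell\lesssim\varepsilon+\ell^{-1/2}$ on the stated interval. Choose $\varepsilon$ and $\ell_0$ so that the resulting bound is at most $\delta^2/8$. We prove part 2 in three steps, with $L=HK\ell$.

*Step 1: finding a quiet time.* For $1\le j\le N$, define functions of an opinion by
$$\varphi_j=(1+2^jz/\delta)_+,\qquad w_j=\min\{1,2\varphi_j\}.$$
Each $w_j$ vanishes on moderate opinions and equals $1$ at both ends of a blocked edge. Put $q_e=\sum_j(\nabla_ew_j(x_t))^2$, and
$$\widehat D(t)=L^{-d}\sum_{e\subseteq\Lambda_{3L}}\Delta_e^2,\qquad Q(t)=L^{-d}\sum_{e\subseteq\Lambda_{3L}}q_e,\qquad Y(t)=\int_0^t\sqrt{\widehat D}.$$
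Since $\varphi_j\le1+z_+/\sigma$, condition (5.4) gives $\|\varphi_j(\xi)\|_L\lesssim1$. Apply Lemma 5.2 at scale $L$ to $1+y$ and to each $\varphi_j$. Together with Hardy's inequality, this gives
$$\int_0^{\ell^2}\Big(\widehat D(t)+\frac{Q(t)}N+\frac{Y(t)^2}{t^2}\Big)dt\lesssim1 .$$
The integral of $1/t$ over $[(\ell/K)^2,\ell^2]$ is $2\log K$. So this interval contains a time $\tau$ with
$$\tau\widehat D(\tau)+\frac{\tau Q(\tau)}N+\frac{Y(\tau)^2}\tau\lesssim\eta^2. \tag{5.5}$$

*Step 2: almost all opinions have entered $I$.* Let $\omega=1-N^{-1}\sum_jw_j(x_\tau)$. The function $w_j$ takes values in $(0,1)$ only when $-2^{-j}\delta<z<-2^{-j-1}\delta$, and these ranges are disjoint. So for each edge, all but at most two of the numbers $|\nabla_ew_j|$ are $0$ or $1$. Hence $N|\nabla_e\omega|\le q_e+2\sqrt{q_e}$, and (5.5) yields
$$L^{-d}\sum_{e\subseteq\Lambda_{3L}}|\nabla_e\omega|\lesssim\frac{Q(\tau)+\sqrt{Q(\tau)}}N\lesssim\frac1\tau+\frac1{\sqrt{N\tau}}. \tag{5.6}$$
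By part 1, $\omega=1$ on half of $\Lambda_\ell$. The $L^1$ Poincaré inequality on $\Lambda_{2L}$ therefore gives
$$\langle1-\omega\rangle_{2L}\lesssim\Big(\frac L\ell\Big)^dL\Big(\frac1\tau+\frac1{\sqrt{N\tau}}\Big)\le(HK)^d\Big(\frac{HK^3}\ell+\frac{HK^2}{\sqrt N}\Big)\le\eta, \tag{5.7}$$
once $N$ and $\ell_0$ are large. We also require that $N\ge\eta^{-2}$ and $\ell_0\ge Kn/\eta$.

*Step 3: almost all opinions are close to the mean.* Let $r=\sqrt\tau$, so that $n/\eta\le r\le L$, and let $f=\omega x_\tau$. Since $\omega$ vanishes at both ends of every blocked edge, $|\nabla_ef|\le\Delta_e(\tau)+|\nabla_e\omega|$ on every edge. By (5.5) and (5.6),
$$\langle|f-A_rf|\rangle_L\lesssim rL^{-d}\sum_{e\subseteq\Lambda_{3L}}|\nabla_ef|\lesssim\eta .$$
Combining this with (5.7) gives $\langle|x_\tau-A_rx_\tau|\rangle_L\lesssim\eta$.

Let $S(t)$ be $L^{-d}$ times the sum of $\Delta_e$ over all rings in $\Lambda_{3L}$ up to time $t$. Its compensator is $O(Y(t))$. By (5.2), its martingale part has variance $O(L^{-d})$ at time $\ell^2$. So, outside an event of probability $O(1/\ell)$, we have $S(t)\lesssim Y(t)+1$ for all $t\le\ell^2$. A ring of $e$ changes $A_rx$ at $O(r^{d-1})$ vertices, by $O(r^{-d}\Delta_e)$ each. Hence
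$$\langle|A_rx_\tau-A_r\xi|\rangle_L\lesssim S(\tau)/r\lesssim\eta .$$
Finally, $|A_r\xi-A_rA_n\xi|\lesssim n/r\le\eta$, so (5.4) gives $\langle|A_r\xi|\rangle_L\lesssim\eta$.

Altogether, $\langle|x_\tau|\rangle_L\lesssim\eta$. By (5.1), $\|x_\tau\|_{K\ell}^2\lesssim H^d\eta+e^{-H}$. Choosing $H$ and then $K$ large gives $\|x_\tau\|_{K\ell}^2\le\varepsilon$, which proves the claim. ∎

It remains to create a patch satisfying (5.4). We use a local modification, as in the one-dimensional argument of [11].

*Proof of Theorem 1.3.* Let $c\le\delta/2$ be positive and small in terms of $\varepsilon,\sigma,\eta$. By hypothesis, $\mathbb E\,z_+(X)^2\le c$. Choose $n$ with $\mathbb E|A_nx_0(0)|\le c$. Put $t_0=c/(2d)$, and let $U$ be the set of vertices incident with an edge that rings during $[0,t_0]$. Then $\mathbb P(0\in U)\le c$.

By the ergodic theorem, if $\ell_0$ is large, then with probability at least $\frac12$,
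$$\langle z_+(x_0)^2\rangle_\ell,\quad\langle|A_nx_0|\rangle_\ell,\quad\langle\mathbf 1_U\rangle_\ell\ \le2c\qquad\text{for all }\ell\ge\ell_0. \tag{5.8}$$
Let $\Gamma=\Lambda_{H'\ell_0}$, where $H'\ge1$ and $e^{-H'}\le c$. Independently resample the initial opinions in $\Gamma$, and the clocks during $[0,t_0]$ of all edges meeting $\Gamma$. This does not change the law of the process.

The support of $X$ contains points $y_-\le0\le y_+$ with $y_+-y_-=h<\theta$. As $\Gamma$ is large, with positive probability the new opinions in $\Gamma$ are close to $y_-$ or $y_+$, differ pairwise by less than $\theta$, and have mean in $[-c/2,c/2]$. No edge inside $\Gamma$ is then blocked while $\Gamma$ is isolated. Ringing these edges cyclically makes the opinions in $\Gamma$ converge to their mean. So with positive probability, no edge leaving $\Gamma$ rings during $[0,t_0]$, and all opinions in $\Gamma$ lie in $[-c,c]$ at time $t_0$.

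Suppose that this happens and that (5.8) holds for the original data. Let $\xi$ be the configuration of the resampled process at time $t_0$. Then $|\xi|\le c$ on $\Gamma$, and $\xi$ agrees with the original $x_0$ outside $\Gamma\cup U$. Therefore $\|\xi\|_{\ell_0}^2\lesssim c$, and for all $\ell\ge\ell_0$,
$$\|z_+(\xi)\|_\ell^2\lesssim c,\qquad\langle|A_n\xi|\rangle_\ell\lesssim c+n/\ell_0 .$$
The last term accounts for the vertices within distance $n$ of the boundary of $\Gamma$. So (5.4) holds if $c$ is small and $\ell_0$ is large.

By Proposition 5.3 and the Markov property, there is an event of probability $\pi>0$ on which, for all large $t$, half of the opinions in $\Lambda_{\ell(t)}$ are moderate at time $t_0+t$. By stationarity, $\mathbb P(|x_{t_0+t}(0)|\le\delta/2)\ge\pi/2$ for all large $t$. Lemma 5.1 completes the proof. ∎

## 6. Conclusion

We have shown that the one-dimensional threshold $\max\{R,h\}$ persists in higher dimensions in two opposite regimes: for concentrated laws on percolation clusters, and for polarized laws on the full lattice. The uniform law on $[0,1]$ lies between them. Its tail at the endpoints is linear, whereas Proposition 4.3 needs a high power. For $\theta$ near $\frac12$, most of its mass is far from $I$, so Proposition 5.3 does not apply either.

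**Question 6.1.** *Does Corollary 1.2 hold for every $\alpha\ge1$, and in particular for the uniform law?*

The proof of necessity in Theorem 1.1 attaches an extremist to the graph by a single edge. On $\mathbb Z^d$, a permanently blocked extremist removes a vertex from the lattice, and we cannot exclude that this changes the long-term behaviour of its neighbours. The same obstacle appears in [11].

**Question 6.2.** *For the laws in Theorem 1.1, does strong consensus fail on $\mathbb Z^d$ for every $\theta<R$?*
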